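# The price of algorithmic stability: a modulus of continuity for every $\ell_p$ constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty, Luo and Barber proved general lower bounds on the minimax risk of $\ell_p$-stable estimators and studied four examples. We prove a stronger lower bound and a matching general upper bound. For affine functionals on convex models, these characterize the risk by one explicit modulus, for every $p\in[1,\infty]$, sample size and stability level. We also answer questions left open in their paper. We determine the intermediate regime of nonparametric regression under average-case stability, exhibit a gradual phase transition under average-case stability, and find the exact worst-case threshold for sparse means.

## 1. Setting and previous results

We observe $n$ i.i.d. points from $P\in\mathcal P$ and estimate $\theta(P)\in\mathbb R^d$. Following [CLB], an estimator with random seed $\xi$ is *$\beta$-$\ell_p$-stable* if, for every dataset $D$ of size $n+1$,
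$$\frac1{(n+1)^2}\sum_{i,j}\mathbb E_\xi\|\hat\theta(D^{-i};\xi)-\hat\theta(D^{-j};\xi)\|^p\le\beta^p .$$
Here $D^{-i}$ is $D$ without its $i$th point. The case $p=1$ is *average-case* stability. For $p=\infty$ (*worst-case* stability), replacing any one point may move the estimate by at most $\beta$ in expected norm.

Let $1/p+1/q=1$. We measure stability by the *budget*
$$b=n^{1/q}(n+1)^{1/p}\beta\in[n\beta,(n+1)\beta].$$
Let $R_{n,p}(b)$ be the minimax mean squared error at budget $b>0$, and let $R_n$ be the unconstrained minimax risk. We write $Pg=\int g\,dP$.

The best previous general bounds are, to my knowledge, Theorems 1 and 2 of [CLB]. For $P_0,P_1\in\mathcal P$ and $\Delta=\|\theta(P_1)-\theta(P_0)\|$, they state
$$R_{n,\infty}\ge\tfrac14\big(\Delta-n\beta\,\mathrm{TV}(P_0,P_1)\big)_+^2\vee R_n,\tag{1}$$
$$R_{n,p}\ge\tfrac14\big(\Delta-(n+1)(1+\log n)^{1/p}\beta\big)_+^2\vee R_n,\tag{2}$$
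with a refinement of (2) for affine functionals along mixtures. That paper has no general upper bound. We recall its results for specific models next to ours.

Moduli of continuity are known to characterize affine estimation on convex models without constraints [DL, JN, PW] and under local privacy [RS]. Our use of the minimax theorem follows [JN, PW]. Splitting a likelihood ratio into a clamped part and a remainder appears in private testing of two simple hypotheses [CKMSU]. The recent papers [IKMS, JYGS] treat different notions of sensitivity.

## 2. New results

### A stronger lower bound

For a law $P$ and independent $X,X'\sim P$, put
$$G_P(\psi)=\|\psi(X)-\psi(X')\|_{L^p},\qquad \|u\|_{*,P}=\sup\{|P(\psi u)|:\ \psi\text{ bounded},\ P\psi=0,\ G_P(\psi)\le1\}.$$
Jensen's and Hölder's inequalities give $\|u\|_{*,P}\le\|u\|_{L^q(P)}$.

**Theorem 1.** Let $\mathcal P$ and $\theta$ be arbitrary, let $P_0,P_1\in\mathcal P$, and let $\Delta=\|\theta(P_1)-\theta(P_0)\|$.

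**(a)** Let $(P_\tau)_{0\le\tau\le1}$ be a path of laws that is $C^1$ in total variation, with $\dot P_\tau=(u_\tau+v_\tau)P_\tau$ for $0<\tau<1$. Suppose $v_\tau=0$ whenever $P_\tau\notin\mathcal P$. If $\|u_\tau\|_{*,P_\tau}\le U(\tau)$ and $\|v_\tau\|_{L^2(P_\tau)}\le V(\tau)$ with $U,V$ integrable, then
$$\sqrt{R_{n,p}(b)}\ \ge\ \frac{\Delta-b\int_0^1U}{2+\sqrt n\int_0^1V}.$$

**(b)** We have $\sqrt{R_{n,p}(b)}\ge\frac12(\Delta-\kappa_{n,p}\beta)_+$, where
$$\kappa_{n,p}=\sum_{k=1}^n\Big(\frac{(n+1)^2}{2k(n+1-k)}\Big)^{1/p}.$$
Equality holds when $\mathcal P$ consists of the two point masses on $\{0,1\}$.

This implies Theorems 1 and 2 of [CLB]. For every $p>1$ it replaces the factor $(1+\log n)^{1/p}$ in (2) by the constant $2^{-1/p}\mathrm B(1/q,1/q)$, where $\mathrm B$ is the beta function.

### The characterization

For laws $P,Q$, write $\bar P=(P+Q)/2$, $h=d(P-Q)/d\bar P\in[-2,2]$ and $\Delta=\|\theta(P)-\theta(Q)\|$. Define
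$$\omega_{n,p}(a)=\sup\Big\{\Delta>0:\ P,Q\in\mathcal P,\ \int\min\Big\{nh^2,\Big(\frac{a|h|}{\Delta}\Big)^q\Big\}\,d\bar P\le1\Big\}.\tag{3}$$
Here $\sup\emptyset=0$, and $x^\infty$ means $0$ for $x\le1$ and $\infty$ for $x>1$.

**Theorem 2 (main theorem).** Let $\mathcal P$ be convex and $\theta$ affine. Assume one of the following:

- (i) $\mathcal P$ is dominated by a $\sigma$-finite measure.
- (ii) The sample space is Polish, $\mathcal P$ is weakly compact, and $\theta$ is weakly continuous.

Then for all $n\ge1$, $p\in[1,\infty]$ and $b>0$,
$$\boxed{\ \frac1{12}\,\omega_{n,p}(4b)\ \le\ \sqrt{R_{n,p}(b)}\ \le\ 8\sqrt d\;\omega_{n,p}\Big(\frac b{64d}\Big).\ }$$
The lower bound needs neither (i) nor (ii).

For real functionals, all constants are universal.

**The gain over (1) and (2) can be polynomial.** The following example adapts one from [CKMSU]. Take $p=\infty$, $b=2\sqrt n$, $\gamma=n^{-1/2}$, $\alpha=\gamma/16$, and
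$$P_\theta=\tfrac12\big((1-\alpha)(1+\gamma\theta),\ (1-\alpha)(1-\gamma\theta),\ \alpha(1+\theta),\ \alpha(1-\theta)\big),\qquad|\theta|\le1 .$$
Since $b\,\mathrm{TV}(P_\theta,P_{\theta'})\ge|\theta-\theta'|$, the earlier bounds give only $R_n$. The unbiased estimator based on the last two atoms shows $R_n\le16/\sqrt n$. For the pair $\theta=\pm1/4$ and $a=4b$, the integral in (3) is at most $1/4+1/2$. Hence $R_{n,\infty}(b)\ge1/576$.

On finite alphabets, Theorem 1 is asymptotically exact without convexity or linearity.

**Proposition 3.** Let the sample space be finite, let all masses of laws in $\mathcal P$ be bounded away from zero, and let $\theta$ be real and bounded. Let $d_p(P,Q)$ be the infimum of $\int_0^1\|d\dot P_\tau/dP_\tau\|_{*,P_\tau}d\tau$ over $C^1$ paths of strictly positive laws from $P$ to $Q$. For fixed $b$,
$$\lim_{n\to\infty}\sqrt{R_{n,p}(b)}=\tfrac12\sup_{P,Q\in\mathcal P}\{\theta(P)-\theta(Q)-b\,d_p(P,Q)\}.$$

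### Nonparametric regression

Let $Y=f(X)+\sigma Z$, with independent $X\sim\mathrm{Unif}[0,1]$ and $Z\sim N(0,1)$. The function $f$ lies in the unit ball $\mathcal F$ of the Besov space $B^\alpha_{q_0,q_1}$, where $\nu=\alpha-1/q_0>0$. The target is $f(x_0)$ for a fixed $x_0\in(0,1)$.

Theorem 9 of [CLB] settles $p=\infty$. For $p=1$ it gives the unconstrained rate when $b\ge C$ and constant risk when $b\le c/\log n$. It leaves the range in between open.

**Theorem 4.** The following hold uniformly in $b$ for large $n$. Constants may depend on the model, $p$ and $\epsilon$.

**(a)** For $1<p<\infty$,
$$R_{n,p}(b)\asymp\min(1,b^{-2\nu q})+n^{-2\nu/(2\nu+1)}.$$

**(b)** Let $p=1$, $t=2\sigma/b$ and $\epsilon\in(0,1)$. If $t^2\ge(2+\epsilon)\log n$, then $R_{n,1}(b)\asymp1$. If $t^2\le(2-\epsilon)\log n$, then
$$R_{n,1}(b)\asymp\left(\frac{e^{t^2/2}}{n\,(1+t)^{\min(1,2/\nu)}}\right)^{2\nu/(2\nu+1)},$$
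except that for $\nu=2$ our upper bound has an extra factor $\log^{2/5}(e+t)$.

Thus the threshold for consistent estimation is
$$\beta\sim\frac{\sqrt2\,\sigma}{n\sqrt{\log n}},$$
strictly inside the gap left in [CLB].

### Three further models

**Theorem 5.**

**(a) A gradual transition under average-case stability.** Consider densities on $[0,1]$ with Hölder norm $\|f\|_{C^\nu}\le L$, where $L>1$. The target is $f^{(j)}(x_0)$, with $1\le j<\nu$ and $x_0\in(0,1)$. For all $p\in[1,\infty]$,
$$R_{n,p}(b)\asymp\min\big(1,b^{-2(\nu-j)/(j+1/q)}\big)+n^{-2(\nu-j)/(2\nu+1)}.$$

**(b) Heavy-tailed means.** Consider laws on $\mathbb R^d$ with $\mathbb E\|X\|^k\le r^k$, where $k\ge1$. If $p\le k$, then $R_{n,p}(b)\asymp r^2$ for $b\le r/8$, and $R_{n,p}(b)\asymp R_n$ for $b\ge16r$. If $p>k$, then
$$R_{n,p}(b)\asymp r^2\min\big(1,(r/b)^{2(k-1)/(1-k/p)}\big)+R_n.$$
The constants do not depend on $d$.

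**(c) Sparse means.** Consider laws on $[-r,r]^d$ with $s$-sparse mean, $s<d$. For each integer $1\le K\le d/s$,
$$\sqrt{R_{n,\infty}(b)}\ge\frac{4r\sqrt{s(1-1/K)}-b}{2(K+1)}.$$
Conversely, $R_{n,p}(b)\lesssim r^2s\log(4d)/n$ whenever $n\beta\ge2^{-1/\max(p,2)}\,4r\sqrt s$.

Part (a) with $p=1$ answers the closing question of [CLB]. For $b=n^\gamma$ with $0<\gamma<j/(2\nu+1)$, the risk is polynomially separated from both the trivial and the unconstrained rates.

Part (b) was known for $p\in\{1,\infty\}$. For $k>1$, it shows that the transition is sharp exactly when $p\le k$.

In (c), [CLB] placed the threshold for $n\beta/(r\sqrt s)$ in $[1/16,4\sqrt2]$. As $d/s\to\infty$, it is exactly $4$ for $p=\infty$, and it is strictly smaller for every finite $p$. We do not determine its value for finite $p$.

## 3. Proofs of Theorem 1 and Proposition 3

**Reduction.** Take a stable estimator with finite maximal risk $R$. Any two datasets are joined by $n$ replacements, so stability bounds $\mathbb E_\xi\|\hat\theta(D)-\hat\theta(D')\|$ uniformly. Therefore $\mathbb E_\xi\hat\theta$ exists everywhere and is bounded.

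Average the estimator over $\xi$ and over permutations of the sample. By Jensen's inequality, this increases neither the risk nor $\beta$. For the latter claim, apply a uniform permutation to the $n+1$ points: after deleting any given point, the rest are in uniform order.

So we may assume that $\hat\theta$ is bounded, symmetric and deterministic. Let $F$ be its component in the direction $\theta(P_1)-\theta(P_0)$. Then
$$\mathbb E_{P_1}F-\mathbb E_{P_0}F\ge\Delta-2\sqrt R.\tag{4}$$

**Proof of Theorem 1(a).** Put $m(\tau)=\mathbb E_{P_\tau}F$ and
$$\psi_\tau(x)=n\big(\mathbb E_{P_\tau}F(x,X_2,\dots,X_n)-m(\tau)\big).$$
The product rule gives $m'(\tau)=P_\tau[\psi_\tau(u_\tau+v_\tau)]$.

Draw $D\sim P_\tau^{\otimes(n+1)}$. The $n(n+1)$ off-diagonal terms in the stability condition have the same law. By Jensen's inequality,
$$G_{P_\tau}(\psi_\tau)\le n\|F(D^{-1})-F(D^{-2})\|_{L^p}\le n(1+1/n)^{1/p}\beta=b.$$

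The variable $n^{-1}\sum_i\psi_\tau(X_i)$ is an orthogonal projection of $F-m(\tau)$. Hence $P_\tau\psi_\tau^2\le n\operatorname{Var}_{P_\tau}F$, and this is at most $nR$ when $P_\tau\in\mathcal P$.

It follows that $|m'|\le bU+\sqrt{nR}\,V$. Integrate and use (4). ∎

**Proof of Theorem 1(b).** We use the increment inequality from the proof of [CLB, Theorem 2]. Let $a_k$ be the mean of $F$ when $k$ independent points come from $P_1$ and the rest from $P_0$.

Draw $D$ with $k$ points from $P_1$ and $n+1-k$ from $P_0$. Then $2k(n+1-k)$ of the differences $F(D^{-i})-F(D^{-j})$ have mean $\pm(a_k-a_{k-1})$. So $|a_k-a_{k-1}|$ is at most $\beta$ times the $k$th summand of $\kappa_{n,p}$. Sum over $k$ and use (4).

On $\{0,1\}$, these increment bounds are also sufficient for a function of the count to be stable. This gives the equality case. ∎

**Comparison with [CLB].** Hölder's inequality gives $\kappa_{n,p}\le(n+1)(1+\log n)^{1/p}$, which yields (2). Convexity of the integrand gives $\kappa_{n,p}\le(n+1)\int_0^1(2\tau(1-\tau))^{-1/p}d\tau$, which is the beta-function bound.

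Along the mixture path with $v=0$, we have $P_\tau(\psi u_\tau)=P_1\psi-P_0\psi$. For $p=\infty$ we may take $U=\mathrm{TV}(P_0,P_1)$, which gives (1). For every $p$ we may take $U=(2\tau(1-\tau))^{-1/p}$.

If $\theta$ is affine and the mixtures lie in $\mathcal P$, restricting to $\tau\in[\eta,1-\eta]$ gives $\sqrt{R_{n,p}}\ge\frac12(1-2\eta)(\Delta-b\eta^{-1/p})$. Together with part (b), this implies the affine refinement in [CLB].

**Proof of Proposition 3.** Call the right-hand side $\lambda$. Theorem 1(a) with $v=0$ gives $\sqrt{R_{n,p}(b)}\ge\lambda$.

For strictly positive $Q$, define the McShane-type extension
$$H(Q)=\lambda+\inf_{P\in\mathcal P}\{\theta(P)+b\,d_p(P,Q)\}.$$
Then $|H-\theta|\le\lambda$ on $\mathcal P$. Also $H$ is $b$-Lipschitz for $d_p$, and hence locally Lipschitz in the Euclidean sense. By finite-dimensional duality, $G_Q(\nabla H(Q))\le b$ for almost every $Q$.

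Let $H_\eta(Q)=\mathbb EH((1-\eta)Q+\eta\Xi)$, where the random law $\Xi$ has a smooth density compactly supported in the open simplex. Then $H_\eta$ is smooth on the closed simplex, and $H_\eta\to H$ uniformly on $\mathcal P$ as $\eta\to0$. Jensen's inequality gives $(1-\eta)G_Q(\psi)\le G_{(1-\eta)Q+\eta\Xi}(\psi)$. Therefore $G_Q(\nabla H_\eta(Q))\le b$ everywhere.

Evaluate $H_\eta$ at the empirical law. A Taylor expansion at the empirical law of $n+1$ points shows that this estimator has budget at most $b+O_\eta(1/n)$. Multiply it by $1-O_\eta(1/n)$ to meet the budget. Let $n\to\infty$ and then $\eta\to0$. ∎

## 4. A stable mean

The next lemma converts moment bounds under the model into stability on every dataset. Its error bound does not involve the $p$th moment, which Theorem 2 requires.

**Lemma 6.** For each $p\in[1,\infty]$ and $B>0$, there is a symmetric map $\hat\mu:(\mathbb R^d)^n\to\mathbb R^d$ with budget at most $16B$ and the following property. For i.i.d. vectors $y_i$ with $\|y_1\|_{L^p}\le B$,
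$$\|\hat\mu-\mathbb Ey_1\|_{L^2}\le3\|y_1\|_{L^2}/\sqrt n.$$

**Proof.** For $p=\infty$, project each point onto the ball of radius $B$ and average.

Let $p<\infty$ and $W=4nB^p$. For a list $D$ of any length, set $\lambda=\infty$ if $\sum\|y_i\|^p\le W$. Otherwise let $\lambda$ be the unique solution of
$$\sum_i\min(\|y_i\|,\lambda)^p=W.$$
Shorten each $y_i$ to length $a_i=\min(\|y_i\|,\lambda)$, and call the resulting sum $\Sigma(D)$. Put $\hat\mu=\Sigma/n$.

*Stability.* Delete point $i$. If $\lambda=\infty$, the other lengths do not change. Otherwise the new lengths satisfy $a_j'\ge a_j$, and only those with $a_j=\lambda$ can change. Hence
$$p\lambda^{p-1}\sum_{j\ne i}(a_j'-a_j)\le\sum_{j\ne i}\big((a_j')^p-a_j^p\big)\le a_i^p\le\lambda^{p-1}a_i.$$
In both cases $\|\Sigma(D)-\Sigma(D^{-i})\|\le2a_i$.

Since $\sum a_i^p\le W$, Minkowski's inequality gives $\beta\le\frac4n(W/(n+1))^{1/p}$. The budget is therefore at most $4\cdot4^{1/p}B\le16B$.

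*Accuracy.* Let $N$ be the number of points with $\|y_i\|>\lambda$. If $N\ge j\ge1$, then $\lambda^p\le W/j$, and so
$$\sum_{i\ge2}\min\big(1,\,j\|y_i\|^p/W\big)\ge j-1.$$
These summands are independent, lie in $[0,1]$, and have total mean at most $j/4$. The exponential Markov inequality gives
$$\mathbb P(N\ge j\mid y_1)\le e^{1-j+(e-1)j/4}\le e^{1-0.57j}.$$
Summing over $j$ gives $\mathbb E[N\mid y_1]\le4$. By Cauchy–Schwarz and symmetry,
$$\mathbb E\Big\|\Sigma-\sum_iy_i\Big\|^2\le\mathbb E\Big[N\sum_i\|y_i\|^2\Big]\le4n\,\mathbb E\|y_1\|^2.$$
Adding the error of the ordinary sample mean completes the proof. ∎

## 5. Proof of Theorem 2

### Lower bound

Take a pair admissible in (3) with $a=4b$, and let $A=\{(a|h|/\Delta)^q\le nh^2\}$. Then
$$\|h1_A\|_{L^q(\bar P)}\le\Delta/a,\qquad\|h1_{A^c}\|_{L^2(\bar P)}\le n^{-1/2}.$$
The path $P_\tau=\bar P+\frac12(\tau-\frac12)(P-Q)$ lies in $\mathcal P$. The values of $\theta$ at its endpoints are $\Delta/2$ apart. Its density $\rho_\tau$ with respect to $\bar P$ is at least $1/2$, and its score is $h/(2\rho_\tau)$.

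For every function $z$ and every $k\in[1,\infty]$, we have $\|z/(2\rho_\tau)\|_{L^k(P_\tau)}\le\|z\|_{L^k(\bar P)}$. Split the score along $A$ and apply Theorem 1(a):
$$\sqrt{R_{n,p}(b)}\ge\frac{\Delta/2-\Delta/4}{2+1}=\frac{\Delta}{12}.$$

### Upper bound

The modulus of each coordinate of $\theta$ is at most the modulus of $\theta$. Giving each coordinate budget $b/d$ therefore reduces the claim to $d=1$.

Put $a=b/64$ and fix a finite $\delta>\omega_{n,p}(a)$. If the modulus is infinite, there is nothing to prove.

Let $\mathcal G$ be the set of measurable functions with $|g|\le2n\delta$. When $p=\infty$, also require $|g|\le a$, and omit every term involving $|g|^p$ below.

**Step 1: four laws.** We claim that for any $P,Q,S,S'\in\mathcal P$, some $g\in\mathcal G$ satisfies
$$\theta(P)-\theta(Q)-(P-Q)g\le3\delta,\qquad S|g|^p\le3a^p,\qquad S'g^2\le3n\delta^2.\tag{5}$$

Let $\Delta=\theta(P)-\theta(Q)$. If $\Delta\le3\delta$, take $g=0$. Otherwise put
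$$\mu=\frac{P+Q}6+\frac{S+S'}3,\qquad P_\pm=\mu\pm\frac{\delta}{2\Delta}(P-Q).$$
By convexity $P_\pm\in\mathcal P$, and $\theta(P_+)-\theta(P_-)=\delta$. Define
$$h=\frac{d(P_+-P_-)}{d\mu},\qquad m=\min\{nh^2,(a|h|/\delta)^q\},\qquad J=\mu m.$$
Since $\delta$ exceeds the modulus, $J>1$. Set
$$g=\frac{\delta\,m}{J\,h},$$
with $g=0$ where $h=0$.

We have $\mu(gh)=\delta$, so $(P-Q)g=\Delta$. From $m\le nh^2$ we get $|g|\le2n\delta$ and $\mu g^2\le n\delta^2/J$.

For $1<p<\infty$, the bound $m^{p-1}\le(a|h|/\delta)^p$ gives $|g|^p\le a^pm/J^p$, so $\mu|g|^p\le a^p$. For $p=1$ the same conclusion holds because $m>0$ forces $a|h|>\delta$. For $p=\infty$ we get $|g|\le a$.

Finally $S,S'\le3\mu$, which proves (5).

In case (ii), we restrict $\mathcal G$ to its continuous members. Then (5) still holds up to an arbitrarily small error. Indeed, $g$ is a $\mu$-a.e. limit of such functions, and all four laws are dominated by $\mu$.

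**Step 2: one function for all laws.** For a probability vector $\lambda\in\mathbb R^3$ and $z=(\lambda,P,Q,S,S')$, let
$$L(g,z)=\lambda_1\frac{\theta(P)-\theta(Q)-(P-Q)g}{\delta}+\lambda_2\frac{S|g|^p}{a^p}+\lambda_3\frac{S'g^2}{n\delta^2}.$$
This is convex in $g$. Since $\mathcal P$ is convex and $\theta$ is affine, the family $\{L(\cdot,z)\}_z$ is closed under convex combinations.

Under these conditions, Ky Fan's minimax theorem [Fan] allows us to exchange $\inf_g$ and $\sup_z$ in either of two situations:

- $g$ ranges over a compact Hausdorff space on which $L$ is lower semicontinuous.
- $z$ ranges over a compact Hausdorff space on which $L$ is upper semicontinuous.

In case (i), view $\mathcal G$ as a subset of $L^2(\mu_0)$, where $\mu_0$ is a dominating probability measure. It is weakly compact. Each $L(\cdot,z)$ is convex and, by bounded convergence, norm-continuous on $\mathcal G$. Hence it is weakly lower semicontinuous.

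In case (ii), $z$ ranges over a compact space and $L(g,\cdot)$ is continuous.

In both cases Step 1 gives $\inf_g\sup_zL\le3$. Choose $g$ with $\sup_zL(g,z)\le4$.

**Step 3: the estimator.** The function $P\mapsto\theta(P)-Pg$ has oscillation at most $4\delta$, so it stays within $2\delta$ of some constant $c$. For every $P\in\mathcal P$,
$$\|g\|_{L^p(P)}\le4a=b/16,\qquad\|g\|_{L^2(P)}\le2\sqrt n\,\delta.$$
By Lemma 6, the estimator $c+\hat\mu(g(X_1),\dots,g(X_n))$ has budget at most $b$. Its root mean squared error is at most $2\delta+6\delta$. Let $\delta\downarrow\omega_{n,p}(a)$. ∎

## 6. Proof of Theorem 4

Rescale so that $\sigma=1$. Let $\chi(u)=\exp(1-1/(1-u^2))1\{|u|<1\}$ and $\chi_w(x)=\chi((x-x_0)/w)$. Note that $\chi(0)=1$ and $\chi(u)\le1-u^2$ on $[-1,1]$.

We use only the following standard properties of $\mathcal F$, with constants $c_0,w_0,M,C>0$.

- **(F1)** $\mathcal F$ is convex and contains $0$. It contains $c_0w^\nu\chi_w$ for all $w\le w_0$.
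- **(F2)** Its members are bounded by $M$ and are uniformly Hölder with exponent $\nu/(1+\nu)$.
- **(F3)** For $f\in\mathcal F$ and $w\le w_0$, some polynomial $\pi_w$ of degree at most $\lfloor\nu\rfloor$ satisfies $|f-\pi_w|\le Cw^\nu$ on $[x_0-w,x_0+w]$.

Property (F1) is Besov scaling [Cai, Lemma 1]. Properties (F2) and (F3) follow from the embedding into $B^\nu_{\infty,\infty}$ and Whitney's approximation theorem [GN, DeVL].

Fix bounded functions $\varphi_l$ supported on $[-1,1]$ with $\int u^j\varphi_l(u)\,du=1\{j=l\}$ for $0\le j,l\le\lfloor\nu\rfloor$.

All lower bounds apply Theorem 1(a) to the regression functions $\tau f_1$, $0\le\tau\le1$, for some $f_1\in\mathcal F$. This path lies in the model, and its score is $f_1(X)Z$.

### 6.1 Part (a)

Take $f_1=c_0w^\nu\chi_w$. The score has $L^q$ norm $O(w^{\nu+1/q})$ and $L^2$ norm $O(w^{\nu+1/2})$.

Choosing $v=0$ and $w=c\min(1,b^{-q})$ gives the first term of the lower bound. Choosing $u=0$ and $w=cn^{-1/(2\nu+1)}$ gives the second term. The latter argument is valid for every $p$.

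For the upper bound, let $g=w^{-1}\varphi_0((X-x_0)/w)\,Y$. By (F3), its bias is $O(w^\nu)$. Also $\|g\|_{L^p}\lesssim w^{-1/q}$ and $\|g\|_{L^2}\lesssim w^{-1/2}$. Apply Lemma 6 with $w=\max(Cb^{-q},n^{-1/(2\nu+1)})$. If this exceeds $w_0$, use the estimator $0$.

### 6.2 Part (b): lower bounds

Let $p=1$. For bounded $\psi$, put $A_y=\{\psi>y\}$. Then $G_P(\psi)=2\int P(A_y)P(A_y^c)\,dy$. If $Pu=0$, then also $P(\psi u)=\int P(u1_{A_y})\,dy$. Hence, for centered $u$,
$$\|u\|_{*,P}\le\sup_{0<P(A)\le1/2}\frac{|P(u1_A)|}{2P(A)P(A^c)}.\tag{6}$$

Write $f_1=a\gamma$, where $0\le\gamma\le1$ and $\gamma(x_0)=1$. For $T\ge\sqrt2$, let $u$ be the score $a\gamma(X)Z$ clipped to $[-aT,aT]$, and let $v$ be the remainder. By symmetry, $u$ is centered.

If $P(A)\le1/2$, then $|P(u1_A)|\le axP(A)$, where $x=\min(T,P(A)^{-1/2})\in[\sqrt2,T]$. Also $1/P(A^c)\le1+2/x^2$. Since $x+2/x$ increases on $[\sqrt2,\infty)$, (6) gives
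$$\|u\|_*\le\tfrac a2(T+2/T).$$

For $0<\gamma\le1$, the Gaussian tail satisfies
$$\mathbb E(\gamma|Z|-T)_+^2\le2T^{-3}e^{-T^2/(2\gamma^2)}\le2T^{-3}e^{-T^2/2}e^{-T^2(1-\gamma)}.$$
Put $I=\int_{\{\gamma>0\}}e^{-T^2(1-\gamma(x))}dx$. Since $b=2/t$, Theorem 1(a) gives
$$\sqrt{R_{n,1}(b)}\ge\frac{a\,\big(1-(T+2/T)/t\big)}{2+\big(2na^2T^{-3}e^{-T^2/2}I\big)^{1/2}}.\tag{7}$$

If $t^2\ge(2+\epsilon)\log n$, take a fixed bump and $T=\sqrt{2\log n}$. Then (7) gives $R_{n,1}(b)\gtrsim1$, and the zero estimator gives the matching upper bound. If $t\le4$, the lower bound was proved in §6.1.

It remains to treat $16\le t^2\le(2-\epsilon)\log n$. Take $T=t-3/t$. The numerator of (7) is then at least $a/(2t^2)$, and $e^{-T^2/2}\le e^3e^{-t^2/2}$. So $R_{n,1}(b)\gtrsim\delta^2$ whenever
$$a\asymp t^2\delta\quad\text{and}\quad n\delta^2\,t\,e^{-t^2/2}I\lesssim1.\tag{8}$$
We use two choices of $f_1$. In both, the widths tend to zero uniformly in $t$, so (F1) applies.

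*One scale.* Take $f_1=c_0w^\nu\chi_w$ with $w=(t^2\delta)^{1/\nu}$. Since $\chi(u)\le1-u^2$, we have $I\lesssim w/t$. Thus (8) holds for $\delta^{2+1/\nu}=e^{t^2/2}/(nt^{2/\nu})$.

*Many scales.* Let $m=\lceil t^2\rceil$, $w_j=(j^2\delta)^{1/\nu}$ and $f_1=\frac12c_0\delta\sum_{j=1}^m\chi_{w_j}$. This lies in $\mathcal F$ by (F1), because $\sum_j1/(2j^2)<1$.

For $|x-x_0|\ge w_j$ we have $1-\gamma(x)\ge j/m$. Also $T^2/m\ge1/2$. Hence $I\le2\sum_jw_je^{-(j-1)/2}\lesssim\delta^{1/\nu}$. Thus (8) holds for $\delta^{2+1/\nu}=e^{t^2/2}/(nt)$.

The larger of these two values of $\delta$ gives the stated lower bound.

### 6.3 Part (b): upper bound

By monotonicity in $b$, we may assume $t\ge t_0$ for a large constant $t_0$. Set
$$k=\lceil\log_2t\rceil,\qquad\Gamma=\sum_{j=0}^k2^{j(\nu-2)},\qquad\delta^{2+1/\nu}=\frac{\Gamma^{1/\nu}e^{t^2/2}}{nt}.$$
Then $\Gamma\asymp t^{(\nu-2)_+}$ if $\nu\ne2$, and $\Gamma\asymp\log t$ if $\nu=2$. It therefore suffices to achieve risk $O(\delta^2)$. Since $t^2\le(2-\epsilon)\log n$, we have $n^{-1/2}\le\delta\le n^{-c}$.

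**Step 1: an almost nonnegative kernel.** Let $w=(\delta/\Gamma)^{1/\nu}$ and $W=2^kw$. Let $K_0$ be the uniform density on $[x_0-w,x_0+w]$, and let $m_l=\int(x-x_0)^lK_0(x)\,dx$. Define
$$K(x)=K_0(x)-\sum_{l=2}^{\lfloor\nu\rfloor}m_lW^{-l-1}\varphi_l\big((x-x_0)/W\big).$$
Then $\int K\pi=\pi(x_0)$ for every polynomial $\pi$ of degree at most $\lfloor\nu\rfloor$. Since $|m_l|\le w^l$,
$$\|K-K_0\|_1\le C_1t^{-2},\qquad\|K\|_2^2\lesssim1/w.$$

To bound the bias, write $\mathcal Lg=\int K_0g-g(x_0)$. By (F3),
$$\int Kf-f(x_0)=\mathcal L(f-\pi_w)+\sum_{j=1}^k\mathcal L(\pi_{2^{j-1}w}-\pi_{2^jw})+O(t^{-2}W^\nu).$$
The $j$th polynomial difference is $O((2^jw)^\nu)$ on the interval of radius $2^{j-1}w$. By Markov's polynomial inequality, its second derivative is $O((2^jw)^{\nu-2})$ there. Since $\mathcal L$ annihilates affine functions, the $j$th term is $O(w^\nu2^{j(\nu-2)})$. Therefore
$$\Big|\int Kf-f(x_0)\Big|\lesssim w^\nu\Gamma=\delta.\tag{9}$$

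**Step 2: the estimator and its stability.** Partition $[0,1]$ into equal cells $A$ of length $\eta\asymp\delta^{1+1/\nu}$. By (F2), $f$ oscillates by $O(\delta)$ on each cell. Put $T=t+C_1/t$ and
$$N_A(y)=\#\{i:X_i\in A,\ Y_i\ge y\},\qquad F_A=\max_{|y-T|\le M+1}\Big\{y+\frac{\log(1+N_A(y))}{T}\Big\}.$$
The maximum is attained, by upper semicontinuity. Let $y_A$ be the smallest maximizer.

Let $c_n$ be the mean of $F_A$ when $f=0$ and the sample size is $n$. It does not depend on $A$. The estimator is
$$\hat\theta=\sum_A\kappa_AF_A-c_n,\qquad\kappa_A=\int_AK.$$

For any dataset $D$, evaluate the objective for $D^{-i}$ at the maximizer for $D$. This gives
$$0\le F_A(D)-F_A(D^{-i})\le\frac{1\{X_i\in A,\ Y_i\ge y_A\}}{T\max(1,N_A(y_A))}.\tag{10}$$
The right-hand sides sum over $i$ to at most $1/T$. So the budget is at most
$$\frac2T\sum_A|\kappa_A|\le\frac{2(1+C_1t^{-2})}{T}=\frac2t=b.$$

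**Step 3: locating the maximizer.** Fix a cell $A$. Let
$$N^0(z)=\#\{i:X_i\in A,\ Z_i\ge z\},\qquad\mu(z)=\mathbb EN^0(z)=n\eta\,\mathbb P(Z\ge z).$$
We work on $\mathcal Z=[T-2M-2,\,T+2M+2]$, which lies in $[T/2,2T]$. Mills' inequality gives
$$z\le-(\log\mu)'(z)\le z+1/z.\tag{11}$$
Moreover $\mu(T)\asymp n\eta e^{-t^2/2}/t\asymp\Gamma^{1/\nu}/(t^2\delta)$. Hence $\mu\ge\mu(T)e^{-Ct}\ge n^{c'}$ on $\mathcal Z$.

Let $E$ be the event that
$$\Big|\log\frac{1+N^0(z)}{\mu(z)}\Big|\le\frac1{2T^2}\quad\text{for all }z\in\mathcal Z.$$
Apply the binomial Chernoff bound on a grid of mesh $1/(12T^3)$, and interpolate using monotonicity and (11). This gives $\mathbb P(E^c)\le CT^3\exp(-cn^{c'}/T^4)$, which is smaller than any fixed power of $1/n$.

Let $\vartheta$ be a value of $f$ on $A$. Then $N_A(\vartheta+z)$ lies between $N^0(z+C\delta)$ and $N^0(z-C\delta)$. Also $T^3\delta\to0$. So on $E$, the objective at each admissible $y=\vartheta+z$ is within $T^{-3}$ of $\vartheta+\Lambda(z)$, where
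$$\Lambda(z)=z+T^{-1}\log\mu(z).$$
By (11), $|\Lambda'(z)-(T-z)/T|\le2/T^2$ on $\mathcal Z$. Therefore
$$\Lambda(T)-\Lambda(z)\ge\frac{(z-T)^2}{2T}-\frac{2|z-T|}{T^2}>\frac2{T^3}\qquad\text{when }|z-T|>5/T.$$
All $z$ with $|z-T|\le5/T$ are admissible, since $|\vartheta|\le M$. Thus, on $E$,
$$|y_A-\vartheta-T|\le5/T,\qquad N_A(y_A)\gtrsim\mu(T).\tag{12}$$

**Step 4: bias.** First suppose that $f$ equals a constant $\vartheta\in[-M,M]$ on $A$. By (12), on $E$,
$$F_A=\vartheta+\max_{|z-T|\le5/T}\big\{z+T^{-1}\log(1+N^0(z))\big\}.$$
Neither this maximum nor $E$ depends on $\vartheta$. We always have $|F_A|\lesssim\log n$. Hence $\mathbb EF_A=c_n+\vartheta+O(\delta)$.

The statistic $F_A$ is nondecreasing in each $Y_i$. For general $f$, compare with the constants $\inf_Af$ and $\sup_Af$. This gives $\mathbb EF_A=c_n+f(x)+O(\delta)$ for every $x\in A$.

Since $\sum_A\kappa_A=1$ and $\|K\|_1\lesssim1$, (9) yields $\mathbb E\hat\theta=f(x_0)+O(\delta)$.

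**Step 5: variance.** The Efron–Stein inequality [BLM] gives
$$\operatorname{Var}\hat\theta\le\sum_i\mathbb E\big(\hat\theta(D)-\hat\theta(D^{-i})\big)^2.$$
Each point affects only one cell, and $\sum_A\kappa_A^2\le\eta\|K\|_2^2$. By (10), (12) and the bound on $\mathbb P(E^c)$,
$$\operatorname{Var}\hat\theta\le\sum_A\frac{\kappa_A^2}{T^2}\,\mathbb E\frac1{\max(1,N_A(y_A))}\lesssim\frac{\eta}{w\,t^2\mu(T)}\asymp\frac{e^{t^2/2}}{nwt}=\delta^2.$$
This completes the proof of Theorem 4. ∎

## 7. Proof of Theorem 5

The lower bound in Theorem 2 gives $R_{n,p}(b)\ge\Delta^2/144$ for any pair in a convex model satisfying
$$4b\|h\|_{L^q(\bar P)}\le\Delta\quad\text{or}\quad n\|h\|_{L^2(\bar P)}^2\le1.\tag{13}$$

**(a)** Choose a smooth, compactly supported $\zeta$ with $\int\zeta=0$ and $\zeta^{(j)}(0)\ne0$. For small $c$ and $w$, the densities $1\pm cw^\nu\zeta((x-x_0)/w)$ lie in the model. They have $\Delta\asymp w^{\nu-j}$, $\|h\|_q\asymp w^{\nu+1/q}$ and $\|h\|_2\asymp w^{\nu+1/2}$.

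Apply (13) with $w=c'\min(1,b^{-1/(j+1/q)})$ and with $w=c'n^{-1/(2\nu+1)}$. This gives both terms of the lower bound.

For the upper bound, take $g(x)=j!\,w^{-j-1}\varphi_j((x-x_0)/w)$. By Taylor's theorem, its bias is $O(w^{\nu-j})$. Also $\|g\|_{L^p}\lesssim w^{-j-1/q}$ and $\|g\|_{L^2}\lesssim w^{-j-1/2}$. Apply Lemma 6 with $w=\max(Cb^{-1/(j+1/q)},n^{-1/(2\nu+1)})$. If the support of $g$ leaves $[0,1]$, use the estimator $0$.

**(b)** Scale to $r=1$. The unconstrained rate is $R_n\asymp n^{-\min(1,2-2/k)}$ [DLLO; CLB, §5].

For the lower bound, compare the point mass at $0$ with the law that moves mass $\varepsilon$ to a point of norm $\varepsilon^{-1/k}$. Here $\Delta=\varepsilon^{1-1/k}$ and $\|h\|_q\le2\varepsilon^{1/q}$. So (13) holds if $8b\,\varepsilon^{1/k-1/p}\le1$. Take $\varepsilon=1$ when $b\le1/8$. When $b>1/8$ and $p>k$, choose $\varepsilon$ to give equality.

For the upper bound, let $g(x)=x1\{\|x\|\le\rho\}$ with $\rho\ge1$. Its bias is at most $\rho^{1-k}$, and
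$$\|g\|_{L^p}\le\rho^{(1-k/p)_+},\qquad\|g\|_{L^2}\le\rho^{(1-k/2)_+}.$$
For $b\ge16$, apply Lemma 6. Take $\rho=n^{1/k}$ if $p\le k$, and $\rho=\min\{n^{1/k},(b/16)^{1/(1-k/p)}\}$ if $p>k$. For $b<16$, use the estimator $0$.

**(c)** Choose disjoint sets $S_1,\dots,S_K$ of $s$ coordinates. Put $v_k=r(2\cdot\mathbf 1_{S_k}-\mathbf 1)$ and $\varepsilon=1/(K+1)$. Define
$$Q=\varepsilon\delta_{r\mathbf 1}+\frac\varepsilon2\sum_k(\delta_{v_k}+\delta_{-v_k}),\qquad P_k=Q+\frac\varepsilon2(\delta_{v_k}-\delta_{-v_k}).$$
The law $P_k$ has the $s$-sparse mean $2\varepsilon r\mathbf 1_{S_k}$, and $\mathrm{TV}(P_k,Q)\le\varepsilon/2$.

Stability holds on all datasets, so it applies under $Q$ even though $Q$ is outside the model. For an estimator with maximal risk $R$, maximal coupling gives
$$\|\mathbb E_Q\hat\theta-\theta(P_k)\|\le\sqrt R+b\varepsilon/2\quad\text{for every }k.$$
The $K$ means are orthogonal and have length $2\varepsilon r\sqrt s$. So every point is at distance at least $2\varepsilon r\sqrt{s(1-1/K)}$ from one of them. This proves the lower bound.

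For the upper bound, we sharpen the analysis of the estimator $\mathcal T(\bar X)$ from [CLB], where
$$\mathcal T(x)_j=\operatorname{sign}(x_j)\big(|x_j|-|x|_{(s+1)}\big)_+$$
and $|x|_{(s+1)}$ is the $(s+1)$th largest absolute coordinate.

The map $\mathcal T$ is continuous and piecewise linear. On each piece at most $s$ coordinates are nonzero, and each has the form $x_j\pm x_l$. Hence
$$\|\mathcal T(x)-\mathcal T(y)\|\le2\sqrt s\,\|x-y\|_\infty.$$
Since $\mathcal T$ fixes $s$-sparse vectors, Hoeffding's inequality gives the risk bound.

For a dataset of size $n+1$, all leave-one-out estimates lie within $\rho=2r\sqrt s/n$ of $\mathcal T(n^{-1}\sum_{i\le n+1}x_i)$. Their pairwise distances are therefore at most $2\rho$, with mean square at most $2\rho^2$. It follows that $\beta\le2\rho\cdot2^{-1/\max(p,2)}$. ∎
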